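# Exact weak-drive localization length of the driven random dimer model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random dimer model is transparent at one energy $\epsilon_b$. Numerical work by Ganeshan, Agarwal and Bhatt indicates that a weak periodic drive of amplitude $A$ cuts off the localization length $\xi$ there at a value of order $1/A^2$. We determine the leading behavior exactly, for the infinite chain and with all harmonics retained. We prove that $\xi^{-1}\simeq D(\epsilon-\epsilon_b)^2+W(\omega)A^2$, after averaging over arbitrarily narrow windows of frequency, scaled detuning and scaled amplitude. The coefficient $W$ is given by a spectral measure of the static chain. It obeys a sum rule independent of the dimer concentration, has a sharp threshold frequency, and has a closed form at low frequency. The result confirms and sharpens one of the two scattering estimates proposed earlier, and excludes the other as a weak-drive limit.

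## I. Introduction

Periodic driving turns a disordered chain into a system of infinitely many coupled channels, one for each harmonic of the drive. The resulting localization length has been studied mostly by numerical methods [1,2]. The rigorous results of Refs. [3,4] concern strong disorder, where the static system is already fully localized.

Ganeshan, Agarwal and Bhatt [5] asked what happens when the static system has an isolated critical energy. Their numerics indicate that the critical states of a disordered Landau level survive driving, while those of the random dimer model (RDM) [6] do not. For the RDM they gave two heuristic estimates. With unit hopping, dimer probability $q$ and velocity $v$, these are $\xi\sim4/(qA^2)$ for $\omega\ll vq$ and $\xi\sim v/(\omega A^2)$ for $\omega\gg vq$. We know of no later determination of this length. The undriven asymptotics was proved in Ref. [7].

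In this work we replace these estimates by a theorem with exact constants that covers all frequencies. The drive couples the transparent wave to localized sideband states. The few that are resonant reflect it completely, so perturbation theory at real energy fails. We show that time reversal keeps almost all the associated transmission zeros on the real axis. The localization length can then be computed at complex energy, where perturbation theory converges.

Several ingredients have precedents. The suppression of a long localization length by a more strongly localized channel was studied for static ladders in Ref. [8], and localization by Fano resonances in Ref. [9]. The link between time reversal and real transmission zeros is due to Lee [10]. Our bound on close levels follows the idea of Refs. [11]. The block factorization is related to the avalanche principle [12], and the upper bound uses subharmonicity in the manner of Herman [13].

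Section II defines the Floquet localization length. Section III reviews the static model and states the result. Sections IV and V contain the proof, and Sec. VI discusses its scope.

## II. Floquet lattice and Green's function method

### A. Review of the Floquet lattice

Consider $H+A\cos(\omega t)S$, where
$$(H\varphi)_x=-\varphi_{x+1}-\varphi_{x-1}+V_x\varphi_x,\qquad S=(-1)^x,$$
and $V$ is a bounded stationary random potential. Expansion in harmonics $n\in\mathbb Z$ gives the operator [14]
$$K=H-n\omega+\frac A2\,S\sum_n\big(|n+1\rangle\langle n|+|n\rangle\langle n+1|\big).\tag{1}$$
It is real and symmetric for real $A$. Translation by one site reverses $S$, which is undone by conjugation with $(-1)^n$.

Let $K_I$ be the restriction to an interval $I$ of sites. We write $G_I(x,x')$ for the blocks of $(K_I-z)^{-1}$, with $z=\epsilon+iy$. Each block is an operator in harmonic space.

### B. The Floquet localization length

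As in Ref. [5], $\xi^{-1}$ is the large-$L$ limit of
$$\gamma_L(z,A,\omega)=-\frac1L\,\mathbb E\ln\|G_{[1,L]}(1,L)\|_2\tag{2}$$
at real $z$. Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm and $\mathbb E$ is the disorder average. For $L'>L$, the resolvent identity gives
$$G_{[1,L']}(1,L')=G_{[1,L]}(1,L)\,\big[1+G_{[1,L']}(L+1,L)\big]\,G_{[L+1,L']}(L+1,L').\tag{3}$$

By translation symmetry in $n$, the eigenvectors in one quasi-energy zone have total weight one on each site. Hence $\|G_I(x,x')\|_2\le C/\min(y,1)$ for real $A$ and $y>0$. The weak-type $(1,1)$ inequality for the Hilbert-space-valued Hilbert transform also gives
$$\int\|G_I(x,x')\|_2^{1/2}\,d\epsilon\le C\tag{4}$$
over any bounded real interval, uniformly in $I$ and $V$.

By Eqs. (3) and (4), the integral of $L\gamma_L$ against a nonnegative test function is superadditive up to a constant. Its limit per site therefore exists and is nonnegative. This defines $\xi^{-1}$ as a positive measure in $(\epsilon,A,\omega)$.

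## III. Driven random dimer model

### A. Review of the static model

The potential is a stationary concatenation of independent words: $(0)$ with probability $1-q$, and $(\epsilon_b,\epsilon_b,0)$ with probability $q\in(0,1)$. Dimers thus neither overlap nor touch, and their density is $\rho=q/(1+2q)$. We assume $0<|\epsilon_b|<2$ and $\epsilon_b^2\ne2$, and write
$$\epsilon_b=-2\cos k,\qquad v=2\sin k>0.$$

The transparent wave $\psi$ solves $H\psi=\epsilon_b\psi$ with $|\psi_x|=1$. The ratio $\psi_{x+1}/\psi_x$ is $-e^{-ik}$ on the internal bond of a dimer and $e^{ik}$ on all other bonds.

Suppose $(H-\epsilon_b)\varphi=j$, and write $\varphi=\alpha_x\psi+\beta_x\bar\psi$ on the two sites $x,x+1$. Variation of constants gives
$$\alpha_x-\alpha_{x-1}=\frac iv\bar\psi_xj_x,\qquad \beta_x-\beta_{x-1}=-\frac iv\psi_xj_x.\tag{5}$$
In particular, transfer matrices over $l$ sites at energy $z$ are bounded by $Ce^{C|z-\epsilon_b|l}$.

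Up to a common phase, the $s$th word contributes
$$(\pm e^{2ik})^s\big[1+\theta_s(1\pm e^{-2ik})\big]\tag{6}$$
to $\sum_x(\pm1)^x\psi_x^2$, where $\theta_s\in\{0,1\}$ indicates a dimer. Since $\pm e^{2ik}\ne1$, both sums are martingales with bounded increments, up to bounded terms.

At $\epsilon_b$ the two words act as rotations by $k$ and $k+\pi$, with $e^{4ik}\neq1$. Theorem 2 of Ref. [7] then gives the static Lyapunov exponent at $\epsilon_b+\delta$ as $\frac12\rho(1-q)|\Delta b|^2+O(\delta^3)$. Here $\Delta b$ is the difference of the words' reflection coefficients, with the overall sign removed. Equations (5) and (6) give $|\Delta b|=|\delta\epsilon_b|/v+O(\delta^2)$, so
$$\gamma_0(\epsilon_b+\delta)=D\delta^2+O(\delta^3),\qquad D=\frac{\rho(1-q)\,\epsilon_b^2}{2v^2}.\tag{7}$$

Every real $E\ne\epsilon_b$ is localized (compare Ref. [15]). The words generate the same group as $T_0$ and $T_b^2$, where the one-site transfer matrices have traces $t_0=-E$ and $t_b=\epsilon_b-E$. For $t_b\ne0$ these generators have no common complex eigenvector. An invariant pair of real lines would force two of the traces
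$$\operatorname{tr}T_0=t_0,\qquad \operatorname{tr}T_b^2=t_b^2-2,\qquad \operatorname{tr}T_0T_b^2=t_0(t_b^2-1)-2t_b$$
to vanish, which requires $\epsilon_b^2=2$. The group is therefore noncompact and strongly irreducible.

Furstenberg's theorem gives $\gamma_0(E)>0$. The uniform large deviation theorem for matrix elements [16] gives, for each $\theta>0$,
$$\mathbb P\Big(\big|\ln|\det(H_{[1,l]}-E)|-l\gamma_0(E)\big|>\theta l\Big)\le Ce^{-cl}.\tag{8}$$
Both statements are uniform on compact sets avoiding $\epsilon_b$. To pass from words to sites in Eq. (8), sum over the incomplete end words and over the number of complete words, which is exponentially concentrated.

### B. The weak-drive law

Let $\mu$ be the energy distribution, per site, of the wave $S\psi$ in the static chain. For smooth $g$,
$$\int g\,d\mu=\mathbb E\big[\bar\psi_0\,(g(H)S\psi)_0\big].$$
This is a probability measure. Define a measure $W$ on frequencies by
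$$\int g\,dW=\frac{\pi}{4v}\int g(|E-\epsilon_b|)\,d\mu(E).\tag{9}$$

**Theorem.** *For every continuous, compactly supported $F$ on $\mathbb R^2\times(0,\infty)$,*
$$\begin{aligned}\lim_{\lambda\to0}\lim_{L\to\infty}\frac1{\lambda^2}\int F(u,a,\omega)\,&\gamma_L(\epsilon_b+\lambda u,\lambda a,\omega)\,du\,da\,d\omega\\&=\int F\,\big[Du^2\,d\omega+a^2\,W(d\omega)\big]\,du\,da.\end{aligned}\tag{10}$$
*The measure $W$ has the following properties.*

1. *Its total mass on $(0,\infty)$ is $\pi/(4v)$, for every $q$.*
2. *Its support is exactly $[0,\,2+|\epsilon_b|]$.*
3. *Its low-frequency density is*
$$\lim_{y\downarrow0}\int\frac{2y/\pi}{\omega^2+y^2}\,W(d\omega)=\frac{q(1-q)}{4(1+2q)}.$$
4. *It satisfies $\int(\omega-2|\epsilon_b|)^2\,W(d\omega)\le2\pi\rho\,\epsilon_b^2/v$.*

By property 2, the $A^2$ term is present in every frequency window below $2+|\epsilon_b|$ and absent above. Taking the drive weak and then the frequency small gives
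$$\xi^{-1}\simeq\frac{q(1-q)}{1+2q}\left[\frac{\epsilon_b^2(\epsilon-\epsilon_b)^2}{2(4-\epsilon_b^2)}+\frac{A^2}{4}\right].$$
At $\epsilon=\epsilon_b$ and small $q$, this reduces to the first estimate of Ref. [5].

The second estimate is independent of $q$. By property 4, however, $W$ has mass $O(q)$ in any fixed window away from $\omega=2|\epsilon_b|$. That estimate therefore cannot describe the weak-drive limit.

## IV. Derivation of the weak-drive law

Keep $\omega$ in a compact subset of $(0,\infty)$ and $a$ bounded. Set
$$\Lambda=\ln(1/\lambda),\qquad \eta=\lambda/\Lambda^2,\qquad \kappa_0=\Lambda^{-2},\qquad N=\lceil\lambda^{-3}\rceil.$$
The positive constants $c,C$ do not depend on $\lambda$ or $L$. We write $X\prec X'$ for $|X|\le\Lambda^CX'$, and call terms of size $O(e^{-c\Lambda^3})$ negligible.

We use a domain of complex $(z,A)$ and a layer in the $z$ plane:
$$\mathcal U=\{|z-\epsilon_b|,|A|<\lambda\Lambda^6,\ \ y-|\operatorname{Im}A|>\eta/2\},$$
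$$\mathcal L=\{|\epsilon-\epsilon_b|\le2\lambda\Lambda,\ \ \eta\le y\le2\eta\}.$$
On $\mathcal U$, all resolvents have norm at most $2/\eta$. Sections IV A–E concern the sample $[1,N]$, and Sec. IV F takes $L\to\infty$.

### A. Sideband resonances are sparse

Let $K_I^\perp$ be $K_I$ with the harmonic $n=0$ deleted, and put $R_I=(K_I^\perp-z)^{-1}$. Fix a small $\gamma_*>0$. A *window* is an interval $J$ of $\ell=\lceil100\Lambda/\gamma_*\rceil$ sites. It is *regular at* $E$ if
$$|(H_J-E)^{-1}(x,x')|\le\lambda^{-1/10}e^{-2\gamma_*|x-x'|}\quad\text{for all }x,x'\in J.$$
It is *regular* if this holds at every $E=\epsilon_b+n\omega$ with $n\ne0$.

For $|n|\omega>10$ the bound follows from the Combes–Thomas estimate. For the finitely many other harmonics, apply Cramer's rule and Eq. (8) with $\theta$ small, bounding determinants shorter than $\theta\ell$ trivially. A window is then irregular with probability at most $\lambda^{2\sigma}$, for some $0<\sigma<1/2$.

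On a regular window, a Neumann series gives
$$\|R_J(x,x')\|\le2\lambda^{-1/10}e^{-\gamma_*|x-x'|}\qquad(|z-\epsilon_b|,|A|\le\lambda^{1/2}).\tag{11}$$
This is below $\lambda^{33}$ at distance $\ell/3$.

Call the sample *good* if no stretch of $\lambda^{-\sigma}$ sites contains $m$ disjoint irregular windows. The word process is a three-state Markov chain, so the failure probability is at most $N(C\lambda^\sigma)^m$. We fix $m$ to make this less than $\lambda^{10}$. Goodness does not depend on $z$ or $A$. We assume a good sample until further notice.

Suppose $|z-\epsilon_b|,|A|\le\lambda\Lambda^6$ and $d^{-1}:=\max_I\|R_I\|\le\lambda^{-20}$. For a window $J=[s,s']$ strictly between $x$ and $x'$,
$$R_I(x,x')=R_{I\cap(-\infty,s']}(x,s-1)\,R_J(s,s')\,R_I(s'+1,x').$$
Each regular window thus gains a factor smaller than $\lambda$, and one occurs in every $C\Lambda$ sites. Therefore
$$\|R_I(x,x')\|\le Cd^{-1}e^{-3\kappa_0|x-x'|}.\tag{12}$$

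Call a site *resonant* if it belongs to an irregular window. There are $O(\Lambda)$ such sites per stretch of length $\lambda^{-\sigma}$. For any other $x\in I$, with $|I|\ge\ell$, choose a window in $I$ whose interior ends are at least $\ell/3$ from $x$. The resolvent identity and Eq. (11) give three consequences.

- **(a)** The row sum $\sum_{x'}\|R_I(x,x')\|$ is at most $C\lambda^{-1/10}$.
- **(b)** If $I$ has no resonant site, Eq. (12) holds with $d^{-1}=C\lambda^{-1/10}$ on the whole disc $\mathbb D=\{|z-\epsilon_b|\le\lambda^{1/2}/2\}$.
- **(c)** If $A$ is real and $|I|\prec1$, then $K_I^\perp$ has $O(\Lambda)$ eigenvalues within $\lambda^{1/2}$ of $\epsilon_b$. Indeed, each such eigenvector has half its weight on the resonant sites and on harmonics $|n|\le C$.

### B. Reduction to the transparent channel

We drop the subscript $[1,N]$. The $n=0$ component of $G$ is $\mathcal G=(H-z-\Sigma)^{-1}$, where
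$$\Sigma_I=\frac{A^2}4\,S\big(R_I^{1,1}+R_I^{-1,-1}\big)S$$
and superscripts label harmonics.

Let $\chi^\pm$ be the static solutions with $\chi^-_0=\chi^+_{N+1}=0$ and $\chi^-_1=\chi^+_N=1$. Then
$$G^0:=(H-z)^{-1}=\Gamma+\frac{\chi^-(\chi^+)^T}{\det(H-z)}.$$
The matrix $\Gamma$ is strictly lower triangular, with $|\Gamma(x,x')|\le Ce^{C|z-\epsilon_b|(x-x')}$. Put $Y=(1-\Gamma\Sigma)^{-1}$. The rank-one inversion formula gives
$$\mathcal G=Y\Gamma+\tau\,Y\chi^-(\chi^+)^T(1+\Sigma Y\Gamma),\qquad \tau:=\mathcal G(1,N)=\frac{\det(1-\Gamma\Sigma)}{\det(H-z-\Sigma)}.\tag{13}$$
We set $f=-N^{-1}\ln|\tau|$.

Cut the sample into blocks $I_j$ of length between $\Lambda^6$ and $3\Lambda^6$, with no resonant site within $2\Lambda^5$ of a cut. Sites within $\Lambda^5$ of a cut form its *collar*. The rest of $I_j$ is its *core* $C_j$. Let $p(x)$ count the collar sites up to $x$, and define the submultiplicative norms
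$$\|X\|_\kappa=\max_x\sum_{x'}|X(x,x')|\,e^{-\kappa[p(x)-p(x')]}.$$
For $\Lambda^{-5}\le\kappa\le2\kappa_0$, we have $\|\Gamma\|_\kappa\prec1$ on $\mathbb D$. Equation (12) gives $\|\Sigma_I\|_\kappa\prec\lambda^2/d$.

We claim that if $d\ge\lambda^{20}$ and $\|Y\|_{\kappa_0}\le e^{C\Lambda^2}$, then
$$-N^{-1}\ln\|G(1,N)\|_2\ge f-C\Lambda^2/N.\tag{14}$$
The Schur complement formula reads
$$G(1,N)=R(1,N)+\sum_{x,x'}b_1(x)\,\mathcal G(x,x')\,b_N(x')^T,$$
with harmonic-space vectors obeying $\|b_s(x)\|\le C\lambda^{-20}e^{-3\kappa_0|x-s|}$. The equation at site 1 bounds $\|R(1,N)\|_2$ by $C(\|R(1,N)\|+\|R(2,N)\|)$.

Insert Eq. (13), using $|\chi^-_x|\le Ce^{\kappa_0p(x)}$ and $|\chi^+_x|\le Ce^{\kappa_0[p(N)-p(x)]}$. This yields
$$\|G(1,N)\|_2\le e^{C\Lambda^2}\big(|\tau|+e^{-\kappa_0p(N)}\big).$$
The last column of Eq. (13) gives $\delta_N=\tau(H-z-\Sigma)Y\chi^-$. Hence $1\le|\tau|e^{C\Lambda^2+\kappa_0p(N)}$, and Eq. (14) follows.

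On $\mathcal U$ we have $\|\Gamma\Sigma\|_{\kappa_0}\prec\lambda$. There Eq. (14) holds and $\tau$ is analytic and nonzero. Consequently
$$h(z,A,\omega)=\mathbb E[\mathbf 1_{\rm good}\,f]$$
is pluriharmonic on $\mathcal U$.

### C. Transmission zeros

Let $A=\lambda a$ be real. In each collar, replace the columns of $\Sigma$ by those of $\Sigma_J$, where $J$ consists of the sites within $2\Lambda^5$ of the cut. Call the matrix of these columns $\Sigma'$. In each core $C_j$, use the columns of $\Sigma_{I_j}$, and call the result $\Sigma''$. For $d\ge\lambda^{20}$, the resolvent identity and Eq. (12) show that $\|\Sigma-\Sigma'-\Sigma''\|_{\kappa_0}$ is negligible.

By (b), $\|\Sigma'\|_\kappa\prec\lambda^{19/10}$ on $\mathbb D$. Thus $\Gamma'=(1-\Gamma\Sigma')^{-1}\Gamma$ is analytic there, is real for real $z$, and obeys $\|\Gamma'\|_\kappa\prec1$. Up to a negligible error,
$$1-\Gamma\Sigma=(1-\Gamma\Sigma')(1-\Gamma'\Sigma'').$$

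The function $p$ is constant on each core and differs by at least $\Lambda^5$ between cores. Comparing $\kappa_0$ with $\kappa_0/2$ and $2\kappa_0$ shows that the entries of $\Gamma'\Sigma''$ between different cores are negligible in $\|\cdot\|_{\kappa_0}$. Its collar columns vanish. Apart from negligible terms, $1-\Gamma'\Sigma''$ is therefore block triangular. Its diagonal blocks are the identity on the collars and $1-X_j$ on the cores, where
$$X_j=\mathbf 1_{C_j}\Gamma'\Sigma_{I_j}\mathbf 1_{C_j}.$$

Let $e_i$ be the $O(\Lambda)$ eigenvalues in (c) for the block $I_j$, and choose real eigenvectors. After their poles are removed, $R_{I_j}$ has norm at most $2\lambda^{-1/2}$ on $\mathbb D$. Taking $\kappa=\Lambda^{-5}$ shows that the entries of $\Gamma'$ within a block are $\prec1$. With $e=\operatorname{diag}(e_i)$, Sylvester's determinant identity gives
$$Z_j(z):=\det(1-X_j)=Z_j^0(z)\,\frac{\det[e-z-M(z)]}{\det(e-z)}.\tag{15}$$
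Here $Z_j^0=1+o(1)$ and $M$ are analytic on $\mathbb D$, $M$ is real on the real axis, and $\|M\|\le r:=\Lambda^C\lambda^2$.

All zeros $\zeta$ of $Z_j$ lie within $r$ of some $e_i$. Consider the union of the discs of radius $2r$ about the $e_i$, in the region $|z-\epsilon_b|\prec\lambda$. By Rouché's theorem, each component contains as many zeros of the numerator in Eq. (15) as levels. Nonreal zeros occur in conjugate pairs. **A nonreal zero therefore requires two levels within $4r$ of each other.** This is the step that relies on time reversal.

Outside the discs, $|Z_j|=e^{O(\Lambda)}$. Inside a component, the maximum principle gives
$$|Z_j|=e^{O(\Lambda\ln\Lambda)}\prod_i\frac{|z-\zeta_i|}{|z-e_i|},$$
with the product taken over that component.

Let $\mathcal P$ contain these zeros, the point $\epsilon_b$, and the eigenvalues in $\mathbb D$ of $K$ and of all $K_I^\perp$. It has $O(N^3)$ points. If $\operatorname{dist}(z,\mathcal P)\ge\lambda^{20}$, then $d\ge\lambda^{20}$ and $|Z_j|\ge e^{-C\Lambda^2}$. Moreover, $X_j$ is the sum of a matrix of small trace norm and a matrix of rank $O(\Lambda)$ and norm at most $\lambda^{-20}$. Its singular values $s_i$ thus give
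$$\|(1-X_j)^{-1}\|\le|Z_j|^{-1}\prod_i(1+s_i)\le e^{C\Lambda^2}.$$

This bound absorbs the negligible errors above. At such points Eq. (14) holds, and $f$ differs negligibly from
$$\tilde f=\frac1N\Big[\ln|\det(H-z-\Sigma)|-\ln|\det(1-\Gamma\Sigma')|-\sum_j\ln|Z_j|\Big].\tag{16}$$
These points include all of $\mathcal L$, and all real $\epsilon$ with $|\epsilon-\epsilon_b|\le2\lambda\Lambda$ outside a set of measure $O(\lambda^{11})$. Everywhere in the region considered,
$$\tilde f\prec1+|\ln\operatorname{dist}(z,\mathcal P)|.\tag{17}$$
For $y>0$, $\tilde f$ is harmonic except at the nonreal zeros.

### D. Close pairs of levels are rare

We no longer assume a good sample. Fix real $A=\lambda a$ and an interval $I$ with $\Lambda^6\le|I|\le3\Lambda^6$. A *close pair* consists of two eigenvalues of $K_I^\perp$ within $4r$ of each other and within $3\lambda\Lambda$ of $\epsilon_b$. We show that
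$$\int\mathbb P(\text{close pair})\,d\omega\prec\lambda^{1+c}.\tag{18}$$

The drive moves eigenvalues by $O(\lambda)$. For each sample, the relevant frequencies therefore lie in $\prec1$ intervals of length $\prec\lambda$. Only the harmonics with $|n|\omega\le10$ matter. Let $\nu\ge2$ bound their number.

*Levels of the same harmonic.* Suppose $H_I$ has two eigenvalues in an energy interval $\mathcal J$ of length $2\lambda^{1/2}$, at a fixed distance from $\epsilon_b$. Let $x$ be the first site for which the part of $I$ up to $x$ has an eigenvalue in $\mathcal J$. By interlacing, deleting $x$ from $I$ leaves an eigenvalue in $\mathcal J$. It must belong to the part to the right of $x$.

Condition on the shorter of these two parts. The longer must contain a window that is irregular at an eigenvalue of the shorter. Otherwise, as in (b), its spectrum would be at least $c\lambda^{1/10}$ away. Summing over $x$, eigenvalues and windows gives probability $\prec\lambda^c$. These samples contribute $\prec\lambda^{1+c}$ to Eq. (18).

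*Levels of different harmonics.* For any other sample, take one of the frequency intervals and a point $\omega_0$ in it. At $A=0$ and $\omega=\omega_0$, at most $\nu$ levels lie within $\lambda^{1/2}$ of $\epsilon_b$, and their harmonics $n_i$ are distinct.

Put $Q=2\nu^2$. For one of the values $\vartheta=Q^{-s}/2$ with $1\le s\le\nu+1$, no level has distance from $\epsilon_b$ in $(\lambda^{1-\vartheta},\lambda^{1-Q\vartheta}]$. Compress $(K_I^\perp-\epsilon_b)/\lambda$ onto the levels closer than this. The result is a matrix
$$B'-t\operatorname{diag}(n_i),\qquad t=(\omega-\omega_0)/\lambda,$$
with eigenvalues $O(\lambda^{-\vartheta})$.

The eigenvectors of a close pair have components $\prec\lambda^{Q\vartheta}$ outside this subspace. The compressed matrix then has a gap $\prec\lambda^{Q\vartheta}$, so its discriminant is at most $\lambda^{Q\vartheta}$.

The discriminant is a polynomial in $t$ of degree at most $\nu^2$, with leading coefficient $\prod_{i<i'}(n_i-n_{i'})^2\ge1$. It is this small only on a set of $t$ of measure $O(\lambda^{2\vartheta})$. This proves Eq. (18).

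### E. The golden rule at complex quasi-energy

Let $F_2\ge0$ be smooth and compactly supported in $(0,\infty)$. We show that, uniformly for $z\in\mathcal L$ and real $A=\lambda a$,
$$\int F_2\,h\,d\omega=\gamma_0(z)\int F_2\,d\omega+A^2\int F_2\,dW+o(\lambda^2).\tag{19}$$

By Eq. (13),
$$Nf=\ln|\det(H-z)|+\ln|\det(1-G^0\Sigma)|-\ln|\det(1-\Gamma\Sigma)|.$$
By the Thouless formula and interlacing, the first term has mean $N\gamma_0(z)+O(\Lambda)$.

The transfer matrix bound and the Ward identity give
$$|G^0(x,x')|^2\le C+C|z-\epsilon_b|\,\|G^0\delta_{x'}\|^2\le C+C\frac{|z-\epsilon_b|}{y}|G^0(x',x')|.$$
All entries of $G^0$ are therefore $\prec1$. The Combes–Thomas estimate cuts them off at distance $\prec1/\lambda$. Using (a) on nonresonant rows and Eq. (12) on the sparse resonant rows, we obtain $\|G^0\Sigma\|_{\kappa=0}\prec\lambda^\sigma$ on good samples. Both logarithms can thus be expanded.

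On the harmonics $n\ge1$, write
$$K^\perp-z=n^{1/2}(B-\omega)n^{1/2}.$$
The operator $B$ is bounded, is independent of $\omega$, and has $\operatorname{Im}B\le0$. The weak-type inequality in $\omega$ and the bound $\|R\|\le1/y$ give $\int F_2|R^{1,1}(x,x')|\,d\omega\le C\Lambda$. Negative harmonics are treated in the same way. For every sample,
$$\int F_2\,|\Sigma(x,x')|\,d\omega\prec\lambda^2.\tag{20}$$

On good samples, entries of $\Sigma$ beyond distance $\Lambda^5$ are negligible. In each term of order two or higher, bound one factor $\Sigma$ by Eq. (20) and the rest by the norms above, using $\kappa=\Lambda^{-5}$ for $\Gamma$. These terms total $\prec\lambda^{2+\sigma}$ per site. What remains is
$$-N^{-1}\operatorname{Re}\operatorname{tr}\big[(G^0-\Gamma)\Sigma\big].\tag{21}$$

The solution $\chi^+$ carries nonnegative current $v(|\alpha|^2-|\beta|^2)$, so its ratio $b=\beta/\alpha$ obeys $|b|\le1$. Summing Eq. (5) over $l=\lceil\lambda^{-1/2}\rceil$ sites, with $\delta=z-\epsilon_b$, gives
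$$b_x=(1+2i\delta l/v)\,b_{x+l}+O\Big(|\delta|\,\Big|\sum\psi^2\Big|+|\delta|^2l^2\Big).$$
The prefactor has modulus at most $1-c\eta l$. By Eq. (6), the error has mean $\prec\lambda^{3/4}$. Hence $\mathbb E|b_x|\prec\lambda^{1/4}$ at distance more than $\lambda^{-2}$ from the ends. The same holds for the ratio $\alpha/\beta$ of $\chi^-$.

Now $G^0-\Gamma$ is $\chi^-(\chi^+)^T$ divided by the Wronskian, and its entries are $\prec1$ for $|x-x'|\le\Lambda^5$. For such pairs away from the ends,
$$\mathbb E\Big|(G^0-\Gamma)(x,x')-\frac iv\bar\psi_x\psi_{x'}\Big|\prec\lambda^{1/4}.$$
This error does not depend on $\omega$. By Eq. (20), we may replace Eq. (21) by $\operatorname{Im}\langle\psi|\Sigma|\psi\rangle/(vN)$ at an averaged cost $o(\lambda^2)$. We may also restore the bad samples, whose probability is at most $\lambda^{10}$.

Finally, with $\hat F_2(t)=\int F_2e^{i\omega t}d\omega$,
$$\int F_2\,R^{1,1}d\omega=i\int_0^\infty\hat F_2(t)\,(e^{-iBt})^{1,1}\,dt.$$
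Since $\|B-(H-\epsilon_b)/n\|\prec\lambda$, Duhamel's formula shows that the imaginary part is $\pi F_2(H-\epsilon_b)+o(1)$ in norm. The harmonic $-1$ gives $\pi F_2(\epsilon_b-H)$. The definition (9) now yields Eq. (19).

### F. Return to the real axis and the infinite chain

Let $0\le\Theta\le1$ be smooth, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Fix $u_0$, put $u=(\epsilon-\epsilon_b)/\lambda$, and define
$$F_0(\epsilon)=\lambda^{-1}\Theta(u/\Lambda)\,e^{-(u-u_0)^2},$$
$$\Phi(z)=\Theta(u/\Lambda)\,\Theta(y/\eta)\,\operatorname{Im}\int_0^{(z-\epsilon_b)/\lambda}e^{-(s-u_0)^2}ds.$$
Since $\eta\Lambda/\lambda\to0$, we have $0\le\Phi\le Cy/\lambda$ for $y\ge0$. On the real axis, $\partial_y\Phi=F_0$. Also $\iint|\Delta\Phi|\le C$, and $\Delta\Phi=O(e^{-c\Lambda^2})$ outside $\mathcal L$.

Write $\mathcal I[g]=-\iint_{\mathcal L}g\,\Delta\Phi$. Green's formula in the upper half-plane reads
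$$\int F_0\,g\,d\epsilon=\mathcal I[g]+\iint\Phi\,\Delta g+O(e^{-c\Lambda^2})\iint_{\operatorname{supp}\Phi}|g|.\tag{22}$$

Let $\langle\cdot\rangle$ denote integration against $F_1(a)F_2(\omega)$, where $F_1\ge0$ is smooth and compactly supported. Let $T$ be the right side of Eq. (10) for the weight $e^{-(u-u_0)^2}F_1F_2$. Apply Eq. (22) to the harmonic functions $\gamma_0$ and $1$. With Eqs. (7) and (19), this gives
$$\langle\mathcal I[h]\rangle=\lambda^2T+o(\lambda^2).\tag{23}$$
From now on $L$ is a multiple of $N$.

**Lower bound.** Apply Eq. (22) to $\tilde f$. The second term is $-(2\pi/N)\sum\Phi(\zeta)$, summed over zeros in the upper half-plane. Each has $\Phi(\zeta)\le Cr/\lambda\prec\lambda$.

Sum Eq. (18) over the $\prec N$ possible blocks. The averaged number of these zeros is $\prec N\lambda^{1+c}$, so they contribute $o(\lambda^2)$. Equation (17) controls the last term of Eq. (22) and the excluded set of real energies.

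On bad samples and excluded energies, Eq. (4) bounds the contribution to $\int F_0\gamma_N$ from below by $-C\Lambda/N$. Elsewhere Eq. (14) applies. By Eqs. (3) and (4), passing from $N$ to $L$ costs a further $C\Lambda/N$. Therefore, uniformly in $L$,
$$\Big\langle\int F_0\,\gamma_L\,d\epsilon\Big\rangle\ge\lambda^2T-o(\lambda^2).$$

**Upper bound.** By Eqs. (3) and (14), the function
$$U=\gamma_L-h+C\Lambda^2\lambda^3$$
is nonnegative on $\mathcal U$. It is superharmonic in each of $z$ and $A$, because the logarithm of the norm of an analytic function is subharmonic and $h$ is pluriharmonic. At $A=0$, keeping only the harmonic $n=0$ gives $\gamma_L\le\gamma_0(z)+C\Lambda/L$. Thus $U(z,0)\prec\lambda^3$.

Take $z_1=\epsilon_b+i\lambda\Lambda^5$. For a nonnegative superharmonic function on a disc, the mean over a diameter of the concentric disc of half the radius is at most a constant times the central value. This follows from the Riesz decomposition. Applied in $A$, it gives
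$$\int F_1(a)\,U(z_1,\lambda a)\,da\prec\lambda^3.$$

For real $A$, the disc about $z_1$ of radius $\lambda\Lambda^5-\eta/2$ lies in the domain of $U$ and contains $\mathcal L$. The mean value inequality and $|\Delta\Phi|\prec\lambda^{-2}$ give $\langle|\mathcal I[U]|\rangle\prec\lambda^3$. By Eq. (23),
$$\langle\mathcal I[\gamma_L]\rangle=\lambda^2T+o(\lambda^2).$$

Now apply Eq. (22) to $\gamma_L$. Its second term is nonpositive. For the last term, note that $\gamma_L+L^{-1}\ln(C/y_0)$ is nonnegative and superharmonic on $y\ge y_0$. The Poisson inequality at $z_1$, integrated over $0<y_0<2\eta$, gives
$$\iint_{\operatorname{supp}\Phi}|\gamma_L|\le\lambda^{-C}\big(1+|\gamma_L(z_1,A)|\big).$$
The average of the right side is polynomially bounded in $1/\lambda$. Hence, uniformly in $L$,
$$\Big\langle\int F_0\,\gamma_L\,d\epsilon\Big\rangle\le\lambda^2T+o(\lambda^2).$$

The two bounds match for every $u_0$. Thus the positive measures $\Theta(u/\Lambda)e^{-u^2}\lambda^{-2}\langle\xi^{-1}\rangle$ have convergent two-sided Laplace transforms, and so converge weakly. This proves Eq. (10) for product test functions. Positivity and density extend it to all $F$.

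## V. Frequency dependence

### A. Concentration and threshold

Since $S$ reverses the sign of the hopping,
$$(H+\epsilon_b)S\psi=2SV\psi.\tag{24}$$
Hence $\int(E+\epsilon_b)^2d\mu=8\rho\epsilon_b^2$. Property 4 follows from $\big||E-\epsilon_b|-2|\epsilon_b|\big|\le|E+\epsilon_b|$.

The spectrum of $H$ lies within $2+|\epsilon_b|$ of $\epsilon_b$, which gives one inclusion in property 2. For the other, suppose $\mu$ vanishes on an open subinterval of $(-2,2)$. Take a smooth $g\ne0$ supported there. Then $g(H)S\psi=0$ almost surely.

Each entry of this sequence depends continuously on the configuration. The identity therefore also holds for the chain with a single dimer, where Eq. (24) gives $g(H)SV\psi=0$. But $SV\psi$ is a nonzero vector on two adjacent sites. At no energy in $(-2,2)$ can it be orthogonal to both scattering states. This contradiction proves property 2.

### B. Low frequency and the sum rule

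Let $\varphi=(H-\epsilon_b-iy)^{-1}S\psi$. The integral in property 3 equals $y\,\mathbb E|\varphi_0|^2/(2v)$. Solving Eq. (5) with $j=iy\varphi+S\psi$ gives
$$\beta_0=\frac1v\sum_{x\ge1}(1-y/v)^{x-1}\big[i(-1)^x\psi_x^2-y\,\alpha_x\psi_x^2\big],$$
$$\alpha_0=\frac1v\sum_{x\le0}(1-y/v)^{-x}\big[i(-1)^x-y\,\beta_{x-1}\bar\psi_x^2\big].$$

Let $\Xi$ be the larger of the root-mean-square values of $\alpha_x$ and $\beta_x$, which do not depend on $x$. Group the terms proportional to $y$ into stretches of $l\approx y^{-1/4}$ sites. On each stretch, $\alpha$ and $\beta$ vary by $O(l+ly\Xi)$ in root mean square.

By Eq. (6) and Azuma's inequality, $|\sum\psi_x^2|\le l^{2/3}$ on a stretch, except with probability smaller than any power of $y$. On the exceptional event we use the Combes–Thomas bound $|\varphi_x|\le Cy^{-2}$. The terms proportional to $y$ are therefore $o(\Xi)+O(y^{-1/4})$ in root mean square.

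The remaining term of $\alpha_0$ is bounded. By Eq. (6) and summation by parts, the remaining term of $\beta_0$ is a martingale plus a bounded term. Let $x_s$ be the start of word $s$. Using $|1-e^{-2ik}|=v$, the variance of the martingale is
$$q(1-q)\sum_s\mathbb E\,(1-y/v)^{2x_s}\,[1+o(1)]=\frac{\rho(1-q)\,v}{2y}\,[1+o(1)].$$
It follows that $\Xi=O(y^{-1/2})$ and $y\,\mathbb E|\varphi_0|^2\to\rho(1-q)v/2$. This is property 3.

In particular, $W$ has no atom at zero. Since $\mu$ is a probability measure, property 1 follows from Eq. (9). The theorem is proved. ∎

## VI. Conclusions and outlook

We have determined the leading weak-drive localization length of the random dimer model near its critical energy. The drive adds a golden-rule term $W(\omega)A^2$ to the static inverse length, even though this term comes from rare resonances that cannot be treated perturbatively one at a time. The dimer concentration changes how $W$ is distributed over frequency but leaves its total weight fixed. For dilute dimers that weight collects at $\omega=2|\epsilon_b|$.

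The theorem is a statement about local averages. For two-valued disorder we do not know that $\mu$ has a density, and we claim no pointwise law in $\omega$. We have not proved pure point Floquet spectrum, and we do not treat the driven Landau level of Ref. [5].

Two extensions seem natural. When $\omega$ is comparable to $A$, several harmonics are nearly transparent at once and the single-channel reduction fails. For a traveling-wave drive, time reversal is broken and the transmission zeros can leave the real axis. Equation (22) indicates that they would then lower $\xi^{-1}$ below the golden-rule value.
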